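\documentclass{appolb}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\begin{document}

\title{Covariant Lagrangians with entire vertices for mesonic loops with 3D form factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Resonance propagators are often dressed by loops with a three-dimensional (3D) form factor. The covariant Lagrangian invoked to justify this rests on an assumed kernel, and its vertex is singular on the light cone. We prove that a Hermitian, covariant and entire cubic vertex with exactly the same decay width and one-loop propagator exists if and only if the on-shell coupling is an entire function of $s$. The proof constructs the vertex. For couplings of Gaussian type, every connected diagram with external legs is ultraviolet finite, and the construction extends to any orbital angular momentum. The Gaussian used in the $\pi K$ channel fails the criterion. We approximate it by entire vertices with an exponentially small error, which is the best possible order, while keeping the positions and residues of the $K_{0}^{\ast}(700)$ and $K_{0}^{\ast}(1430)$ poles exactly.
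\end{abstract}

\section{Introduction}

A quark-antiquark state that couples strongly to two mesons can acquire a second, dynamically generated pole. This mechanism has been used for $K_{0}^{\ast}(700)$, formerly $K_{0}^{\ast}(800)$ \cite{kappa}, for $a_{0}(980)$ \cite{a0} and for charmonia \cite{psi3770,psi4040}. In these works the loops are made finite by a function of the three-momentum in the rest frame of the resonance.

So{\l}tysiak and Giacosa \cite{SG}, following Ref.~\cite{GP}, argued that such a function can come from a covariant nonlocal Lagrangian, and this argument is used in later applications \cite{psi3770,psi4040}. They replace the three-momentum by the relative momentum transverse to the total one, as is also done for 3D bound-state equations \cite{PT}, and assume that a kernel with this Fourier transform exists. The resulting vertex is singular. Nonlocal quantum field theory, in contrast, works with entire vertices and Euclidean loop integrals \cite{efimov}, and it is for these that cutting rules are known to all orders \cite{PS}. Entire 4D vertices are common in hadronic physics \cite{EI,faessler}, but the usual ones do not give the 3D loop \cite{SG}.

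Here we determine which 3D models follow exactly from an entire vertex. We state the problem in Sec.~2. In Sec.~3 we compute the difference between the 3D and 4D loops, show that it is positive, and supply it by a term of the vertex that vanishes on shell. The kaonic sector is treated in Sec.~4, and Sec.~5 contains the conclusions.

\section{The 3D form factor and its covariant rewriting}

Let a scalar $S$ couple to two mesons of masses $m_{1},m_{2}>0$ through $aS\varphi_{1}\varphi_{2}+bS\partial_{\mu}\varphi_{1}\partial^{\mu}\varphi_{2}$. We write $p=k_{1}+k_{2}$ for its momentum, $s=p^{2}$ and $s_{0}=(m_{1}+m_{2})^{2}$. The squared decay momentum and the phase space are
\begin{equation}
k^{2}(s)=\frac{s}{4}-\frac{m_{1}^{2}+m_{2}^{2}}{2}+\frac{(m_{1}^{2}-m_{2}^{2})^{2}}{4s},\qquad\rho(s)=\frac{k(s)}{8\pi\sqrt{s}}. \label{k2}
\end{equation}
With a 3D form factor $f$, the on-shell coupling is
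\begin{equation}
g(s)=A(s)f(k^{2}(s)),\qquad A(s)=a-\tfrac{b}{2}(s-m_{1}^{2}-m_{2}^{2}).
\end{equation}
The width is $\Gamma=\rho g^{2}/\sqrt{s}$, and the loop and the propagator are \cite{SG}
\begin{equation}
\Pi_{3}(s)=\frac{1}{\pi}\int_{s_{0}}^{\infty}\frac{\rho(s')g(s')^{2}}{s'-s}\,ds',\qquad\Delta_{S}^{-1}=s-M_{0}^{2}+\Pi_{3}(s). \label{Pi3}
\end{equation}
The additive constant due to the derivative coupling \cite{a0,SG} is included in $M_{0}^{2}$. By a \emph{3D model} we mean Eq.~(\ref{Pi3}) with any real continuous $g\not\equiv0$ for which the integral converges, that is, $\int_{s_{0}}^{\infty}g^{2}\,ds/s<\infty$.

We shall use the variables
\begin{gather*}
\eta_{i}=\frac{m_{i}}{m_{1}+m_{2}},\qquad\nu=\eta_{1}\eta_{2},\qquad q=\eta_{2}k_{1}-\eta_{1}k_{2},\\
y=-q^{2},\qquad\sigma=s_{0}-s,\qquad u_{i}=m_{i}^{2}-k_{i}^{2}.
\end{gather*}
Since $k_{1}=\eta_{1}p+q$ and $k_{2}=\eta_{2}p-q$,
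\begin{gather}
u_{1}=y+\eta_{1}^{2}\sigma-2\eta_{1}\,p\cdot q,\qquad u_{2}=y+\eta_{2}^{2}\sigma+2\eta_{2}\,p\cdot q,\label{u12}\\
U\equiv\eta_{2}u_{1}+\eta_{1}u_{2}=y+\nu\sigma. \label{U}
\end{gather}

The vertex of Ref.~\cite{SG} is $f\big((p\cdot q)^{2}/p^{2}-q^{2}\big)$, where we fix the sign of the argument so that it equals $\vec{k}_{1}^{2}$ at rest. For $f(k^{2})=e^{-k^{2}/\Lambda^{2}}$ this expression does not define a distribution. Indeed, take a point with $p^{2}=0$ and $p\cdot q\neq0$, and a nonnegative bump function on its spacelike side whose width and distance from the point are of order $\epsilon$. The integral of the vertex against it is at least of order $\epsilon^{8}e^{c/\epsilon}$ with $c>0$, whereas a distribution gives at most a power of $1/\epsilon$. One may redefine the vertex for spacelike $p$, but it remains discontinuous: along $p=\epsilon n$ with $n^{2}=1$ it equals $f((n\cdot q)^{2}-q^{2})$, so its limit at $p=0$ depends on $n$.

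\section{Nonlocal Lagrangians with entire vertices}

We keep the standard kinetic terms, so that the free propagators have no additional poles, and consider
\begin{equation}
\mathcal{L}_{\rm int}=S(x)\,V\big(-(\partial_{1}+\partial_{2})^{2},-\partial_{1}^{2},-\partial_{2}^{2}\big)\varphi_{1}(x_{1})\varphi_{2}(x_{2})\Big|_{x_{1}=x_{2}=x}. \label{lag}
\end{equation}
We call $V(p^{2},k_{1}^{2},k_{2}^{2})$ an \emph{entire vertex} if it is entire in its three arguments and real when they are real. The interaction is then Hermitian and Lorentz invariant. As in Refs.~\cite{efimov,PS}, the loop is defined for Euclidean momenta $P,Q$, with $s=-P^{2}$, $y=Q^{2}$ and $p\cdot q=-P\cdot Q$, and is then continued in $s$:
\begin{equation}
\Pi_{V}(s)=\int_{Q}\frac{V^{2}}{u_{1}u_{2}},\qquad\int_{Q}\equiv\int\frac{d^{4}Q}{(2\pi)^{4}}. \label{PiV}
\end{equation}
We say that $V$ \emph{realizes} a 3D model if
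\begin{equation}
V(s,m_{1}^{2},m_{2}^{2})=g(s)\quad(s\geq s_{0}),\qquad\Pi_{V}(s)=\Pi_{3}(s)\quad(s\leq0). \label{real}
\end{equation}
The two descriptions then have the same width, the same spectral function, and the same poles on every Riemann sheet.

\medskip
\textbf{Theorem 1.} \emph{A 3D model is realized by an entire vertex if and only if $g$ extends to an entire function of $s$. In that case one can take}
\begin{equation}
V=g(s_{0}+y/\nu)+u_{1}u_{2}\big[h_{1}(s)w_{1}(y)+h_{2}(s)w_{2}(y)\big], \label{V}
\end{equation}
\emph{with $w_{i}$ and $h_{i}$ given in Eqs.~(\ref{w}) and (\ref{h}). For $m_{1}=m_{2}$ this vertex is symmetric in the two mesons.}
\medskip

Necessity follows from the first condition in (\ref{real}). We now let $g$ be entire and prove sufficiency in three steps.

\textbf{Step 1: the difference between the 3D and 4D loops.} The first term of (\ref{V}),
\[
V_{0}=g(s_{0}+y/\nu)=g(s+U/\nu),
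\]
is a 4D vertex of the kind used in Ref.~\cite{faessler}. It equals $g(s)$ on shell, where $U=0$. We denote its loop by $\Pi_{4}$ and evaluate it by the Laplace method of Ref.~\cite{EI}. For $0<\xi<1$ put
\[
\mathcal{M}^{2}(\xi)=\frac{m_{1}^{2}}{\xi}+\frac{m_{2}^{2}}{1-\xi}\geq s_{0},\qquad v_{0}(\xi)=\max\Big\{\frac{\xi}{\eta_{1}},\frac{1-\xi}{\eta_{2}}\Big\}\geq1.
\]
For $t>0$ and Euclidean momenta,
\[
\frac{e^{-tU}}{u_{1}u_{2}}=\int_{t\eta_{2}}^{\infty}d\alpha_{1}\int_{t\eta_{1}}^{\infty}d\alpha_{2}\,e^{-\alpha_{1}u_{1}-\alpha_{2}u_{2}}.
\]
With $\alpha_{1}=\alpha(1-\xi)$ and $\alpha_{2}=\alpha\xi$, the $Q$ integral of the last exponential is
\[
(4\pi\alpha)^{-2}\exp[-\alpha\xi(1-\xi)(\mathcal{M}^{2}-s)].
\]
Set $\alpha\xi(1-\xi)=t\nu v$. The two lower limits become $v>v_{0}(\xi)$, and we obtain
\begin{equation}
\int_{Q}\frac{\phi(U)}{u_{1}u_{2}}=\frac{1}{16\pi^{2}}\int_{0}^{1}d\xi\int_{v_{0}(\xi)}^{\infty}\frac{dv}{v}\,\phi\big(\nu v(\mathcal{M}^{2}-s)\big) \label{master}
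\end{equation}
for $\phi(U)=e^{-tU}$. Each side is the integral of $\phi$ against a positive measure on $(0,\infty)$, and the two measures have the same Laplace transform. Hence (\ref{master}) holds for every measurable $\phi\geq0$. The choice $\phi(U)=g(s+U/\nu)^{2}$ gives $\Pi_{4}$.

The same integral with $v_{0}$ replaced by $1$ is $\Pi_{3}$. To see this, substitute $s'=s+v(\mathcal{M}^{2}-s)$, so that $dv/v=ds'/(s'-s)$, and note that the interval $\{\xi:\mathcal{M}^{2}(\xi)<s'\}$ has length $2k(s')/\sqrt{s'}=16\pi\rho(s')$. Therefore $\Pi_{3}-\Pi_{4}=R$ for $s\leq0$, where
\begin{equation}
R(s)=\frac{1}{16\pi^{2}}\int_{0}^{1}d\xi\int_{1}^{v_{0}(\xi)}\frac{dv}{v}\,g\big(v\mathcal{M}^{2}(\xi)-(v-1)s\big)^{2}. \label{R}
\end{equation}

We claim that this integral converges for all real $s$ and extends to an entire function. Fix $B>s_{0}$ and let $|s|<B$. The region $\xi_{0}\leq\xi\leq1-\xi_{0}$ contributes an entire function. Take $\xi_{0}$ small. For $\xi<\xi_{0}$ and real $s$, the inner integral is $G(\mathcal{M}^{2},s)-G(Z,s)$, where
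\[
G(z,s)=\int_{z}^{\infty}\frac{g(z')^{2}\,dz'}{z'-s},\qquad Z(\xi,s)=s+\frac{1-\xi}{\eta_{2}}(\mathcal{M}^{2}-s).
\]
With a path that ends along the real axis, $G$ is holomorphic for $\operatorname{Re}z>B$, $|s|<B$, and it is bounded for real $z\geq2B$. The term $G(\mathcal{M}^{2},s)$ thus has a holomorphic $\xi$ integral. In the other term, $1/Z=\eta_{2}\xi/m_{1}^{2}+O(\xi^{2})$ can be inverted. This gives $\xi=X(Z,s)$, holomorphic for large $|Z|$ and $|s|<B$, with $\partial_{Z}X=O(Z^{-2})$. Then
\[
\int_{0}^{\xi_{0}}G(Z,s)\,d\xi=-\int_{Z(\xi_{0},s)}^{\infty}G(z,s)\,\partial_{z}X(z,s)\,dz.
\]
The right side is holomorphic in $|s|<B$ if the path runs straight to $Z(\xi_{0},0)$ and then along the real axis. The end $\xi\to1$ is treated in the same way. Since $B$ is arbitrary, the claim follows.

For real $s$ the integrand of (\ref{R}) is nonnegative. For almost every $\xi$ the argument of $g$ sweeps an interval, on which $g$ cannot vanish identically. Hence
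\begin{equation}
R(s)>0\qquad\text{for all real }s. \label{Rpos}
\end{equation}
Thus the 4D loop has the same imaginary part as the 3D loop, but a strictly smaller real part at every energy. No shift of $M_{0}$ can compensate for this, because $0<R\leq\Pi_{3}\to0$ as $s\to-\infty$.

\textbf{Step 2: two off-shell modes.} In terms of Laguerre polynomials, the functions $e_{n}(x)=e^{-x/2}L_{n}^{(1)}(x)/\sqrt{n+1}$ are orthonormal for the measure $x\,dx$ on $(0,\infty)$. They obey
\[
xe_{n}=2(n+1)e_{n}-\sqrt{(n+1)(n+2)}\,e_{n+1}-\sqrt{n(n+1)}\,e_{n-1}.
\]
The diagonal matrix elements of $x$ and $x^{2}$ are therefore $2(n+1)$ and $6(n+1)^{2}$, and the elements between levels that differ by three or more vanish. For $\lambda>0$ define
\begin{equation}
w_{1}(y)=2\pi\lambda\,(e_{0}+\sqrt{3}\,e_{6})(\lambda y),\qquad w_{2}(y)=2\pi\lambda\,(\sqrt{3}\,e_{3}+e_{9})(\lambda y). \label{w}
\end{equation}
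On functions of $y$ one has $\int_{Q}=(16\pi^{2})^{-1}\int_{0}^{\infty}y\,dy$. It follows that
\[
\int_{Q}w_{i}w_{j}=\delta_{ij},\qquad\int_{Q}y\,w_{i}w_{j}=\frac{11}{\lambda}\delta_{ij},\qquad\int_{Q}y^{2}w_{i}w_{j}=\frac{222}{\lambda^{2}}\delta_{ij}.
\]
The angular average of $(P\cdot Q)^{2}$ is $-sy/4$. By (\ref{u12}), that of $u_{1}u_{2}$ is $\nu^{2}\sigma^{2}+[(1-3\nu)\sigma+\nu s_{0}]y+y^{2}$. Thus $\int_{Q}u_{1}u_{2}w_{i}w_{j}=N(s)\delta_{ij}$, with
\begin{equation}
N(s)=\nu^{2}\sigma^{2}+\frac{11}{\lambda}\big[(1-3\nu)\sigma+\nu s_{0}\big]+\frac{222}{\lambda^{2}}. \label{N}
\end{equation}
For $\lambda\geq11/(4\nu^{3}s_{0})$ the discriminant is negative. Then $N>0$ on the real axis, and $N$ has two simple nonreal zeros $z_{\ast}$ and $\bar{z}_{\ast}$.

We also need the real constants $\beta_{i}=\int_{Q}V_{0}w_{i}$ not to vanish together. Let $V_{0}=cy^{n}+O(y^{n+1})$ with $c\neq0$. By Watson's lemma, as $\lambda\to\infty$,
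\[
\lambda^{n+1}\beta_{1}\to\frac{c}{8\pi}\Big(I_{0}+\sqrt{3/7}\,I_{6}\Big),\qquad I_{m}=\int_{0}^{\infty}x^{n+1}e^{-x/2}L_{m}^{(1)}(x)\,dx.
\]
The generating function of the Laguerre polynomials gives
\[
\sum_{m}I_{m}(-t)^{m}=2^{n+2}(n+1)!\,\frac{(1+t)^{n}}{(1-t)^{n+2}},
\]
so $I_{0},I_{6}>0$. We fix $\lambda$ so large that $N>0$ and $\beta\equiv\beta_{1}+i\beta_{2}\neq0$.

\textbf{Step 3: matching the loop.} The second term of (\ref{V}) vanishes on shell, so the first condition in (\ref{real}) holds. By Step 2,
\[
\Pi_{V}=\Pi_{4}+2(\beta_{1}h_{1}+\beta_{2}h_{2})+N(h_{1}^{2}+h_{2}^{2}).
\]
The second condition is therefore equivalent to
\begin{equation}
(Nh_{1}+\beta_{1})^{2}+(Nh_{2}+\beta_{2})^{2}=F,\qquad F\equiv NR+|\beta|^{2}. \label{squares}
\end{equation}
By (\ref{Rpos}), the entire function $F$ is positive on the real axis. We split its zeros as in the classical Fej\'{e}r--Riesz factorization. They come in conjugate pairs. Select one zero $z_{j}$ from each pair, counting multiplicities, and let $W$ be a Weierstrass product with these zeros. Write $W^{\sharp}(s)=\overline{W(\bar{s})}$. The quotient $F/(WW^{\sharp})$ is entire, has no zeros, and is positive on the real axis. It equals $e^{2\gamma}$, with $\gamma$ entire and real on that axis. Hence
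\begin{equation}
H(s)=W(s)\,e^{\gamma(s)+i(c_{0}+c_{1}s)} \label{H}
\end{equation}
satisfies $HH^{\sharp}=F$ for all real $c_{0},c_{1}$.

Since $F(z_{\ast})=|\beta|^{2}\neq0$, we have $W(z_{\ast})\neq0$. Since $z_{\ast}$ is not real, $c_{0}+c_{1}z_{\ast}$ takes every complex value. We can thus choose $c_{0},c_{1}$ so that $H(z_{\ast})=\beta$. Then $H^{\sharp}(z_{\ast})=\bar{\beta}$, which means that $H(\bar{z}_{\ast})=\beta$ as well. Consequently
\begin{equation}
h=\frac{H-\beta}{N},\qquad h_{1}=\frac{h+h^{\sharp}}{2},\qquad h_{2}=\frac{h-h^{\sharp}}{2i} \label{h}
\end{equation}
are entire, and $h_{1},h_{2}$ are real on the real axis. The identity $HH^{\sharp}=F$ is Eq.~(\ref{squares}).

Finally, $y$, $u_{1}$ and $u_{2}$ are affine functions of $p^{2},k_{1}^{2},k_{2}^{2}$ by (\ref{U}), so (\ref{V}) is an entire vertex. For equal masses, $y$ and $u_{1}u_{2}$ are invariant under $k_{1}\leftrightarrow k_{2}$. This proves Theorem 1. $\square$

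\textbf{Higher orders.} We say that an entire $g$ is of \emph{Gaussian type} if
\begin{equation}
|g(z)|\leq C(1+|z|)^{n}\max\{e^{-t_{0}\operatorname{Re}z},e^{-t_{1}\operatorname{Re}z}\} \label{gt}
\end{equation}
for some $n$ and $0<t_{0}\leq t_{1}$. An example is $A(s)e^{-k^{2}(s)/\Lambda^{2}}$ with $m_{1}=m_{2}$. Here and below, $c$ and $C$ denote positive constants whose values may change.

\medskip
\textbf{Theorem 2.} \emph{If $g$ is of Gaussian type, the vertex (\ref{V}) can be chosen of exponential type in $p^{2},k_{1}^{2},k_{2}^{2}$ and such that}
\begin{equation}
|V|\leq C\exp\big(C|P|-c|Q|^{2}\big) \label{bound}
\end{equation}
\emph{for complex $P,Q$ with $|\operatorname{Im}P|,|\operatorname{Im}Q|\leq B$. Here $B$ is arbitrary and $C$ depends on it. Every connected Euclidean diagram with at least one external leg then converges absolutely, at any loop order.}
\medskip

\emph{Proof.} In (\ref{R}) we have $1\leq v\leq1/\min(\eta_{1},\eta_{2})$. By (\ref{gt}) the integral converges for all complex $s$, and
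\[
|R(s)|\leq C(1+|s|)^{2n}e^{C\max(\operatorname{Re}s,0)}.
\]
So $F$ is of exponential type, and it is polynomially bounded on every half-line $(-\infty,B^{2}]$.

We use Lindel\"{o}f's theorem \cite{boas}: an entire function of order at most one that is nonzero at the origin is of exponential type if and only if it has $O(r)$ zeros in $|z|\leq r$ and the sum of their reciprocals is bounded in $r$. Applied to $F$, it bounds $\sum_{|z_{j}|\leq r}\operatorname{Re}(1/z_{j})$. Order the conjugate pairs by increasing modulus. From each pair select $z_{j}$ so that $\operatorname{Im}(1/z_{j})$ has the sign opposite to that of $\sum_{i<j}\operatorname{Im}(1/z_{i})$, choosing freely if this sum is zero. These partial sums never exceed $1/|z_{1}|$ in modulus. Hence
\[
W(s)=\prod_{j}(1-s/z_{j})e^{s/z_{j}}
\]
is of exponential type. By Hadamard's factorization, $\gamma$ in (\ref{H}) is affine. Thus $H$, $h_{1}$, $h_{2}$ and $V$ are of exponential type.

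Let $|h_{i}(s)|\leq Ce^{\tau|s|}$. Since $|H|^{2}=F$ on the real axis, the $h_{i}$ are $O(|s|^{n})$ as $s\to-\infty$. The function $h_{i}(s)e^{\pm i\tau s}/(2B^{2}-s)^{n}$ is bounded on both edges of the quadrant $\operatorname{Re}s\leq B^{2}$, $\pm\operatorname{Im}s\geq0$. By the Phragm\'{e}n--Lindel\"{o}f principle it is bounded inside, so
\[
|h_{i}(s)|\leq C(1+|s|)^{n}e^{\tau|\operatorname{Im}s|}\qquad(\operatorname{Re}s\leq B^{2}).
\]
The momenta in the theorem have $\operatorname{Re}s\leq B^{2}$, $|\operatorname{Im}s|\leq2B|P|$ and $\operatorname{Re}y\geq|Q|^{2}-2B^{2}$. Up to polynomial factors, $V_{0}$, $w_{1}$ and $w_{2}$ decay exponentially in $\operatorname{Re}y$. This gives (\ref{bound}).

Now take a connected diagram with loop momenta $l$, and let $P_{r},Q_{r}$ be the total and relative momenta at its vertex $r$. Suppose that the external momenta and all the $Q_{r}$ are zero. The three momenta at vertex $r$ are then $P_{r}$, $\eta_{1}P_{r}$ and $\eta_{2}P_{r}$, so they all vanish if one of them does. Starting from an external leg and using connectedness, we find $l=0$. The linear part of the map $l\mapsto(Q_{r})$ is therefore injective. At fixed external momenta this yields
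\[
\sum_{r}|Q_{r}|^{2}\geq c|l|^{2}-C,\qquad\sum_{r}|P_{r}|\leq C(1+|l|).
\]
By (\ref{bound}), the product of the vertices is at most $Ce^{-c|l|^{2}}$. The massive Euclidean propagators are bounded, so the diagram converges. $\square$

This connects the model with the known results on unitarity. Pius and Sen \cite{PS} derive the Cutkosky rules to all orders for real entire vertices that fall off exponentially in the Euclidean directions, with loop-energy contours ending at $\pm i\infty$. The vertex $Ve^{-\epsilon(u_{1}+u_{2})}$ is of this kind for every $\epsilon>0$. The Gaussian bound on the product of vertices holds along such contours uniformly in $0\leq\epsilon\leq1$, so the extra factor can be removed diagram by diagram.

\textbf{Several channels and higher spin.} Different two-meson channels add in the one-loop self-energy, so one uses a vertex (\ref{V}) for each of them.

For a resonance of spin $\ell$, multiply the vertex by $q^{\mu_{1}}\cdots q^{\mu_{\ell}}$ and let $g$ be of Gaussian type. The spin-$\ell$ part of (\ref{PiV}) acquires the factor $|Q_{\perp}|^{2\ell}$, where $Q_{\perp}$ is the part of $Q$ orthogonal to $P$. In (\ref{Pi3}), $\rho$ acquires the factor $k^{2\ell}$. Up to a common constant, these are the scalar expressions in $d=4+2\ell$ dimensions. The proofs change as follows.

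In Step 1 the Gaussian integral has the extra factor
\[
(4\pi\alpha)^{-\ell}=\int\frac{d^{2\ell}r}{(2\pi)^{2\ell}}\,e^{-\alpha r^{2}}.
\]
Both loops, and hence (\ref{R}), get this integration over $r$, with $\mathcal{M}^{2}$ replaced by $\mathcal{M}^{2}+r^{2}/[\xi(1-\xi)]$ and with the same $v_{0}$. So $R$ is again entire and positive, and it obeys the same bound.

In Step 2 one uses the normalized functions built from $L_{n}^{(1+\ell)}$. The diagonal elements of $x$ and $x^{2}$ are still polynomials of degree at most two in $n$. Their third differences vanish, so the weights $1,3,3,1$ of the levels $0,3,6,9$ again give equal moments. In (\ref{N}), the bracket becomes $(1-2\nu-4\nu/d)\sigma+4\nu s_{0}/d$, and $11$ and $222$ become other positive numbers. The generating function of the $I_{m}$ becomes a positive multiple of $(1+t)^{n}/(1-t)^{n+2+\ell}$. Thus $N>0$ and $\beta\neq0$ for large $\lambda$.

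Step 3 and the proof of Theorem 2 are unchanged. The spin-$\ell$ part of the self-energy is therefore reproduced exactly. This covers, for instance, the Gaussian $P$-wave $D\bar{D}$ loops of Ref.~\cite{psi3770}.

\section{The scalar kaonic sector}

The fit of Ref.~\cite{kappa} uses $f=e^{-k^{2}/\Lambda^{2}}$ with $m_{1}=m_{\pi}$ and $m_{2}=m_{K}$. We absorb the isospin factor in $A$. By (\ref{k2}),
\begin{equation}
g(s)=g_{0}(s)\,e^{-\delta/s},\qquad\delta=\frac{(m_{1}^{2}-m_{2}^{2})^{2}}{4\Lambda^{2}}, \label{gK}
\end{equation}
where $g_{0}(s)=A(s)\exp[(2m_{1}^{2}+2m_{2}^{2}-s)/(4\Lambda^{2})]$. For $m_{1}\neq m_{2}$ this coupling has an essential singularity at $s=0$. By Theorem 1, \emph{no entire vertex realizes it}, whatever the off-shell behaviour.

One remedy is a Gaussian in the invariant mass of the pair, familiar from light-front wave functions \cite{BHL}:
\[
f=\exp\Big\{-\frac{\nu}{\Lambda^{2}}\big[(E_{1}+E_{2})^{2}-s_{0}\big]\Big\},\qquad E_{i}=\sqrt{k^{2}+m_{i}^{2}}.
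\]
It agrees with $e^{-k^{2}/\Lambda^{2}}$ to first order in $k^{2}$, and identically for equal masses. Theorems 1 and 2 apply to it for all masses. It would, however, require a new fit. The next result shows that the existing fit can be retained.

\medskip
\textbf{Theorem 3.} \emph{Let $g$ be given by (\ref{gK}) with $\delta>0$. Let $s_{1},\dots,s_{J}$ be distinct points with $\operatorname{Re}s_{j}>0$ and $\operatorname{Im}s_{j}<0$, and let $0<\theta<\min(s_{0},\operatorname{Re}s_{1},\dots,\operatorname{Re}s_{J})$.}

\emph{(i) For every large $T$ there is a coupling $g_{T}$ of Gaussian type, with $t_{1}=T+1/(4\Lambda^{2})$, such that its loop $\Pi_{3,T}$ satisfies}
\begin{equation}
\sup_{s\geq s_{0}}|g_{T}-g|+\sup_{\text{first sheet}}|\Pi_{3,T}-\Pi_{3}|\leq Ce^{-\theta T}. \label{err}
\end{equation}
\emph{At each $s_{j}$, the coupling and the first- and second-sheet loops have exactly the same values and first derivatives for $g_{T}$ as for $g$.}

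\emph{(ii) Let $\tilde{g}_{T}$ be any entire functions bounded by $e^{CT}$ in $|s|\leq3s_{0}$, as the $g_{T}$ are. Then $\sup_{s\geq s_{0}}|\tilde{g}_{T}-g|\geq e^{-\theta'T}$ for some $\theta'$ and all large $T$.}
\medskip

\emph{Proof.} (i) Let $\chi(s)=e^{-\delta/s}$ and
\[
\chi_{T}(s)=1-\int_{0}^{T}\sqrt{\delta/t}\,J_{1}(2\sqrt{\delta t})\,e^{-ts}\,dt.
\]
Termwise integration of the Bessel series gives $\chi_{\infty}=\chi$ for $\operatorname{Re}s>0$. Since $|J_{1}(x)|\leq x/2$, the factor multiplying $e^{-ts}$ is at most $\delta$ in modulus. Hence $\chi_{T}-\chi$ and its derivative are $O(e^{-\theta T})$, uniformly on $[s_{0},\infty)$ and at the $s_{j}$. We look for
\[
g_{T}=g_{0}\,(\chi_{T}+\psi)
\]
with a real polynomial $\psi$. Every such function is of Gaussian type with the stated $t_{1}$.

For a function $\phi$, let $D[\phi]\in\mathbb{C}^{4J}$ collect the values and first derivatives at the $s_{j}$ of $\phi$ and of the loop (\ref{Pi3}) with coupling $g_{0}\phi$. The derivative of $D$ at $\chi$ is
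\[
\psi\mapsto\Big(\psi(s_{j}),\ \psi'(s_{j}),\ \int\frac{\psi\,d\mu}{s-s_{j}},\ \int\frac{\psi\,d\mu}{(s-s_{j})^{2}}\Big)_{j=1}^{J},
\]
where $d\mu=(2/\pi)\rho g_{0}^{2}\chi\,ds$ on $[s_{0},\infty)$. This measure has finite moments, and its density is positive almost everywhere.

This real-linear map sends the real polynomials onto $\mathbb{C}^{4J}$. Indeed, a real functional that annihilates its range gives, for all $\psi$,
\[
\operatorname{Re}\sum_{j}\big[a_{j}\psi(s_{j})+b_{j}\psi'(s_{j})\big]+\int r\psi\,d\mu=0,
\]
where $r(s)=\operatorname{Re}\sum_{j}[c_{j}(s-s_{j})^{-1}+d_{j}(s-s_{j})^{-2}]$ and $a_{j},b_{j},c_{j},d_{j}\in\mathbb{C}$. Put $\Omega=\prod_{j}(s-s_{j})^{2}(s-\bar{s}_{j})^{2}$. Then $r\Omega$ is a real polynomial, and $\psi=(r\Omega)\Omega$ vanishes at the $s_{j}$ together with its derivative. This choice gives $\int(r\Omega)^{2}d\mu=0$. Hence $r=0$, and $c_{j}=d_{j}=0$ by uniqueness of partial fractions. Hermite interpolation at the points $s_{j},\bar{s}_{j}$ then gives $a_{j}=b_{j}=0$.

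Restrict $\psi$ to a space of real dimension $8J$ on which the derivative is bijective. There $D[\chi_{T}+\psi]$ and $D[\chi+\psi]$ are quadratic maps of $\psi$ whose coefficients differ by $O(e^{-\theta T})$. The implicit function theorem gives a solution $\psi=O(e^{-\theta T})$ of $D[\chi_{T}+\psi]=D[\chi]$. The second-sheet loop in the lower half-plane is $\Pi_{3}+2i\rho g^{2}$, so it matches as well.

Because $g_{0}$ decays exponentially, the first term of (\ref{err}) is $O(e^{-\theta T})$. For the same reason $\rho(g_{T}^{2}-g^{2})$, extended by zero below $s_{0}$, is $O(e^{-\theta T})$ both in $L^{1}$ and in the H\"{o}lder norm of exponent $1/2$. These two norms bound its Cauchy integral uniformly up to the cut. This proves (\ref{err}).

(ii) Let $\varepsilon=\sup_{s\geq s_{0}}|\tilde{g}_{T}-g|$; we may assume $\varepsilon\leq1$. The difference $\tilde{g}_{T}-g$ is holomorphic and bounded by $e^{CT}$ in the annulus $s_{0}/2<|s|<3s_{0}$. Slit the annulus along $[s_{0},3s_{0}/2]$. On the circle $|s|=2s_{0}$, the harmonic measure of the slit has a positive minimum $\omega$. The maximum principle for $\log|\tilde{g}_{T}-g|$ gives $|\tilde{g}_{T}-g|\leq\varepsilon^{\omega}e^{CT}$ on this circle. Now $g$ has a nonzero Laurent coefficient of negative order, while $\tilde{g}_{T}$ has none. Cauchy's estimate for that coefficient gives $\varepsilon^{\omega}e^{CT}\geq c$, which proves the claim. $\square$

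The poles found in Ref.~\cite{kappa} lie at $\sqrt{s}=(0.746-0.262\,i)$ GeV and $(1.413-0.127\,i)$ GeV. They have $\operatorname{Re}s\simeq0.49$ and $1.98$ GeV$^{2}$, both above $s_{0}\simeq0.40$ GeV$^{2}$. Take the two poles as $s_{1},s_{2}$ and realize $g_{T}$ by Theorems 1 and 2, with the same $M_{0}$. The resulting covariant and finite Lagrangian has both poles at exactly the original positions. The residues of $\Delta_{S}$, and of the $\pi K$ amplitude proportional to $g^{2}\Delta_{S}$, are also unchanged. The error (\ref{err}) holds for any $\theta<s_{0}$. The price is the additional nonlocality length $\sqrt{T}$, which grows only as the square root of the logarithm of the inverse error.

\section{Discussion and conclusions}

A 3D form factor can be derived from a covariant cubic Lagrangian with an entire vertex precisely when the on-shell coupling is entire in $s$. The kernel assumed in Ref.~\cite{SG} is then replaced by the vertex (\ref{V}). The construction works because the 3D loop exceeds the ordinary 4D loop by the positive entire function (\ref{R}), which two off-shell modes can supply. For couplings of Gaussian type, the same Lagrangian gives finite crossed and higher-order diagrams, for which a rest-frame prescription is not sufficient.

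The equivalence concerns the width and the resummed one-loop propagator, which is the level at which the 3D model is defined. The vertex is not unique, and higher-order corrections will in general depend on choices such as $\lambda$ and the selected zeros. As for other Gaussian nonlocal theories, we do not claim strict microcausality or convergence of the perturbation series.

In the kaonic sector, the mass difference between the pion and the kaon rules out an exact realization of the customary Gaussian. The companion pole does not depend on the singularity responsible for this. Both $K_{0}^{\ast}(700)$ and $K_{0}^{\ast}(1430)$ arise, with unchanged positions and residues, from a single seed state with an entire covariant vertex.

\end{document}
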